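\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbf V}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
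\newcommand{\per}{\operatorname{per}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[The $p$-adic Corlette--Simpson correspondence beyond abelian settings]{The $p$-adic Corlette--Simpson correspondence\\ in and beyond abelian settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which Higgs bundles come from representations under the $p$-adic Simpson correspondence. If the structure group or the fundamental group is virtually solvable, they are the pro-finite-\'etale ones. On curves over a field whose residue field is not $\Fbar$, these are the only cases in which the answer is independent of the choices in the correspondence. In genus at least two, the essential image even determines the chosen exponential. Over $\C_p$, the reductions modulo $p$ of the representations determine it.
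\end{abstract}
\maketitle

\section{Introduction}

Fix a complete algebraically closed extension $K$ of $\Q_p$ with residue field $k$, and a connected smooth proper rigid space $X$ over $K$ with \'etale fundamental group $\pi$. By Faltings \cite{Fal} and Heuer \cite{Heu25}, a $B_{\mathrm{dR}}^+/\xi^2$-lift $\X$ of $X$ and an exponential $\Exp\colon K\to 1+\m$ give an equivalence
\[
\V_{\X,\Exp}\colon\{\text{Higgs bundles on }X\}\xrightarrow{\ \sim\ }\{\text{vector bundles on }X_v\}.
\]
Heuer, Werner and Zhang extend it to torsors under any linear algebraic group $G$ \cite[\S3]{HWZ}. The right-hand side contains the continuous homomorphisms $\pi\to G(K)$ as a full subcategory. Write
\[
\R_G(\X,\Exp)
\]
for the class of $G$-Higgs bundles which correspond to such homomorphisms.

The guiding question of \cite{HWZ} is for which $G$ this class is cut out by a reasonable condition on Higgs bundles. For $\GL_n$, this is \cite[Question 1.3]{Heu25}. The conditions one would try, such as semistability, vanishing of Chern classes or triviality on a cover, refer neither to $\X$ nor to $\Exp$. So the first thing to decide is the following.

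\begin{Question}\label{q}
For which $X$ and $G$ is $\R_G(\X,\Exp)$ independent of the choices, and what is it in that case?
\end{Question}

We answer this for all curves and all linear algebraic groups when $k\neq\Fbar$. The answer is negative as soon as both the curve and the group leave the solvable range.

\subsection{Previous results}
A bundle is \emph{pro-finite-\'etale} if it is trivial on the limit $\wt X$ of the pointed connected finite \'etale covers of $X$. A Higgs bundle is called so if its underlying bundle is.

\subsubsection{Abelian settings}
Representations correspond to pro-finite-\'etale Higgs bundles for $G=\G_m$ \cite{Heu22,Heu24}, for commutative linear $G$ \cite{HWZ}, and on abeloid varieties \cite{HMW,HWZ}. The unipotent case is treated in \cite{Ner}. These descriptions do not involve the choices. In rank one the condition is that the line bundle be topologically torsion in the Picard variety.

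\subsubsection{Curves of higher genus}
Faltings asked whether over $\C_p$ one obtains all semistable Higgs bundles of degree zero. Building on \cite{DW}, Xu describes the essential image for curves over $\overline{\Q}_p$ using twisted pullbacks, which involve the choices \cite{Xu}. Heuer and Xu show that the representations form an open substack of the stack of v-bundles \cite{HX}.

\subsubsection{Varying the lift}
Pan and Yu determine when the isomorphism class of $\V_{\X,\Exp}(E,\theta)$ is independent of $\X$ \cite{PY1,PY2}. Xu and Zhu show that a semistable rank two Higgs bundle of degree zero with non-zero nilpotent field comes from a representation for some lift \cite{XZ}. This is the work closest to ours. These results do not decide whether the essential image itself changes with the choices.

\subsection{The solvable case}
Our first result extends the positive answers above.

\begin{Theorem}\label{t:solv}
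Let $X$ be a connected smooth proper rigid space and $G$ a linear algebraic group. Assume that $G^\circ$ is solvable, or that $\pi$ has a solvable open subgroup. Then any choice of $\X$ and $\Exp$ induces an equivalence
\[
\{\text{pro-finite-\'etale $G$-Higgs bundles}\}\xrightarrow{\ \sim\ }\{\text{continuous homomorphisms }\pi\to G(K)\}.
\]
\end{Theorem}

\subsection{The classification on curves}
On curves there are no further positive cases.

\begin{Theorem}\label{t:class}
Assume $k\ne\Fbar$. Let $X$ be a curve of genus $g$ and $G$ a linear algebraic group. The following are equivalent.
\begin{enumerate}
\item Either $g\le 1$ or $G^\circ$ is solvable.
\item For all choices, $\R_G(\X,\Exp)$ is the class of pro-finite-\'etale $G$-Higgs bundles.
\item For each $\Exp$, the class $\R_G(\X,\Exp)$ is independent of $\X$.
\item For each $\X$, the class $\R_G(\X,\Exp)$ is independent of $\Exp$.
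\item For all choices, $\R_G(\X,\Exp)$ is stable under scaling the Higgs field by $K^\times$.
\end{enumerate}
\end{Theorem}

\subsection{The essential image determines the exponential}
A curve defined over $\overline{\Q}_p$ has a canonical lift, and one might hope that the essential image is canonical for that lift. The main theorem rules this out, for every lift.

\begin{Theorem}\label{t:main}
Let $X$ be a curve of genus at least $2$ with any lift $\X$. Let $\Exp\neq\Exp'$ be any two exponentials. Then there is a Higgs bundle $(E,\theta)$ on $X$ such that $\V_{\X,\Exp}(E,\theta)$ is a representation with pro-$p$ image, whereas:
\begin{enumerate}
\item if $k\neq\Fbar$, then $\V_{\X,\Exp'}(E,\theta)$ is not a representation;
\item if $k=\Fbar$, then $\V_{\X,\Exp'}(E,\theta)$ is a representation whose image is not pro-$p$.
\end{enumerate}
\end{Theorem}

Thus for $k\ne\Fbar$, the essential images for two different exponentials are never contained in one another. A condition describing the essential image in all ranks has to encode the whole of $\Exp$. For $k=\Fbar$, the same holds for any description of the residual representation in terms of the Higgs bundle.

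We do not settle Faltings' question over $\C_p$, and the results are compatible with either answer. They do show that a choice-free description over $\C_p$ cannot extend to larger residue fields, or to moduli spaces (Remark~\ref{r:moduli}).

The proof uses a spectral curve made of two copies of $X$ meeting in $2g-2$ nodes. Its Picard group contains a point whose direct image is unstable, and arbitrarily near this point are bundles which are trivial modulo $p$. Changing the gluing at half of the nodes by a root of unity turns these into bundles congruent to $M\oplus M^{-1}$, where $M$ is a point of a theta divisor. We then show that any change of exponential produces exactly this change of gluing for a suitable Higgs field. This rests on an independence result for the periods of the spectral curve.

\subsection*{Notations and conventions}
\begin{itemize}
\item $\m\subseteq\O_K$ is the maximal ideal. An exponential is a homomorphism $K\to1+\m$ which splits $\log$ and extends the exponential series, as in \cite[Definition 3.19]{Heu25}. There is always more than one, as $\mu_{p^\infty}$ is divisible.
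\item Curves are connected, smooth and proper, except for spectral curves.
\item We trivialise $\Z_p(1)$ and write $\Omega$ and $T$ for the cotangent and tangent bundles. We do not distinguish between pro-\'etale and v-vector bundles, or between an analytic bundle and its pullback to $X_v$.
\item A \emph{lattice} in a v-bundle $V$ is a finite locally free $\O^+$-submodule $V^+$ with $V^+[1/p]=V$.
\end{itemize}

\section{Representations and congruences}

\subsection{The universal cover}\label{s:cover}
We have $\O(\wt X)=K$ and $H^1(\wt X,\mu_n)=0$, and $H^1_v(\wt X,\O^+/p^r)$ and $H^1_v(\wt X,\O^+)$ are killed by $\m$. The functor $V\mapsto V(\wt X)$ identifies pro-finite-\'etale v-bundles with continuous representations of $\pi$ \cite[\S4, Theorem 5.2]{Heu22}.

It follows that pro-finite-\'etale bundles are stable under tensor operations, direct summands and extensions. A line bundle is pro-finite-\'etale if some positive power is. An analytic line bundle on a curve is pro-finite-\'etale if and only if it is topologically torsion in the Picard variety \cite[Theorem 1.1]{Heu24}.

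\subsection{The $p$-adic Simpson functor}
Let $H$ be a commutative rigid group with topologically $p$-torsion subgroup $\wh H$, and suppose that $\log\colon\wh H\to\Lie H\otimes\G_a$ is surjective. Then $\Exp$ induces a continuous homomorphism $\Exp_H\colon\Lie H\to\wh H(K)$ splitting $\log$. It is functorial in $H$ and equals $\Exp$ for $\G_m$ \cite[Theorem 6.12]{HWZ}.

We use the following properties of $\V=\V_{\X,\Exp}$.
\begin{enumerate}
\item[(S1)] It is an exact tensor equivalence, natural in $(X,\X)$ \cite[Theorem 5.1]{Heu25}. We give finite \'etale covers the induced lift. Then $\V$ commutes with finite \'etale pullback, and by adjunction with finite \'etale pushforward.
\item[(S2)] The Higgs--Tate torsor of $\X$ has a class $c=c_\X\in H^1_v(X,T)$ with Hodge--Tate image $\mathrm{id}\in H^0(X,T\otimes\Omega)$ \cite[2.12--2.15]{Heu25}. As $\X$ varies, $c_\X$ runs through a full coset of $H^1_\an(X,T)$ \cite[3.6, 3.7]{PY2}.
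\item[(S3)] For a Higgs bundle $(E,\theta)$, let $B$ be the image of $\Sym\,T\to\underline{\End}(E)$ and $\tau\colon T\to B$ the natural map. Then $\V(E,\lambda\theta)\cong E\otimes_B\mathcal L_\lambda$ for $\lambda\in K$, where the pro-\'etale invertible $B$-module $\mathcal L_\lambda$ is multiplicative in $\lambda$. For small $|\lambda|$ its class is $\exp(\lambda\tau(c))$. Indeed, both are continuous sections through the origin of the \'etale map of \cite[Theorems 3.2, 3.22]{Heu25}.
\item[(S4)] If $X$ is a curve, invertible $B$-modules on $X_v$ are parametrised by a rigid group $H$ with surjective logarithm and $\Lie H=H^1_v(X,B)$. There is an exact sequence
\[
0\to\Pic(B)\to H(K)\xrightarrow{\mathrm{HTlog}}H^0(X,B\otimes\Omega)\to0,
\]
in which $\mathrm{HTlog}\circ\exp$ is the Hodge--Tate map. We have $\mathcal L_\lambda=\Exp_H(\lambda\tau(c))$ and $\mathrm{HTlog}(\mathcal L_\lambda)=\lambda\tau$ \cite[\S1.4, Theorems 2.4, 3.22]{Heu25}.
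\end{enumerate}

\subsection{Congruences}
\begin{Definition}
A v-bundle $V$ is \emph{congruent} to a finite locally free $\O^+$-module $W^+$ if it has a lattice with $V^+/p\cong W^+/p$.
\end{Definition}

Let $(E,\theta)$ be a Higgs bundle and $E^+$ a lattice. Call an analytic lattice $T^+\subseteq T$ \emph{small for $E^+$} if $\exp\circ\tau$ converges on $T^+$, and its values preserve $E^+$ and act trivially on $E^+/p$. Any analytic lattice becomes small after multiplication by a power of $p$.

For a finite \'etale cover $Y\to X$ and $y\in H^1_v(Y,T^+)$, put
\[
E[y]:=E|_Y\otimes_B\exp(\tau(y)).
\]
Twisting $E^+$ by $y$ shows that $E[y]$ is congruent to $E^+|_Y$. By (S3),
\begin{equation}\label{eq:small}
\V(E,\lambda\theta)\cong E[\lambda c]\qquad\text{for all sufficiently small }|\lambda|.
\end{equation}

The next lemma is well known; compare \cite{DW,Fal,Wur}.

\begin{Lemma}\label{l:rep}
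Let $V^+$ be a lattice and $r\in\Q_{>0}$. Suppose that $V^+/p^r$ has a basis $(e_i)$ over $\wt X$. Then $V^+$ has a basis over $\wt X$ which agrees with $(e_i)$ modulo $p^{r/2}$.

In particular, a v-bundle congruent to the lattice of $\rho\colon\pi\to\GL_n(\O_K)$ is a representation with the same reduction modulo $\m$ as $\rho$.
\end{Lemma}
\begin{proof}
The obstruction to lifting a section from $V^+/p^{jr}$ to $V^+/p^{(j+1)r}$ lies in $H^1_v(\wt X,V^+/p^r)$, which is killed by $\m$. Hence $H^1_v(\wt X,V^+)$ is killed by $\m$. So $p^{r/2}e_i$ lifts to a section $s_i$ of $V^+$, and the $p^{-r/2}s_i$ form the required basis. The group $\pi$ acts on it by matrices over $\O^+(\wt X)=\O_K$.
\end{proof}

We also need a way to see from a congruence that a bundle is \emph{not} a representation. Let $X$ be a curve with a semistable formal model $\mathfrak X$. Let $M$ be the generic fibre of a line bundle $\mathcal M$ on $\mathfrak X$ which has degree zero on every component of $\mathfrak X_k$. Write $M^+$ for the resulting lattice, and put $\mathbf M:=M^+\oplus(M^+)^{\vee}$.

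\begin{Lemma}\label{l:nonrep}
If a pro-finite-\'etale v-bundle $V$ on a finite \'etale cover of $X$ is congruent to $\mathbf M$, then $M$ is pro-finite-\'etale.
\end{Lemma}
\begin{proof}
Choose $0\ne s\in V(\wt X)$. As $\wt X$ is quasi-compact, we can rescale $s$ so that it lies in $V^+$ but not in $p^{1/3}V^+$. After possibly replacing $M$ by its dual, $s$ has a component $t\in H^0(\wt X,M^+/p)$ which is non-zero modulo $p^{1/3}$.

The section $t$ descends to a connected finite \'etale cover $Y$ of $X$. It lifts to $M^+$ on an \'etale covering of $Y$ by finitely many affinoids. By the maximum modulus principle, the largest supremum norm of these lifts is $|\varpi|>|p|^{1/3}$ for some $\varpi\in\O_K$. Then $t':=t/\varpi$ is a section of $M^+/p^{1/2}$ on $Y$. The locus $W\subseteq|Y|$ where $t'$ generates is non-empty, open and quasi-compact.

We claim that $W$ is stable under specialisation. A point $y\in W$ with a proper specialisation is of type 2. Its proper specialisations are the closed points of the smooth projective curve $C$ over $k$ whose function field is the residue field of the valuation ring of $y$. The pullback $\mathcal N$ of $\mathcal M$ along $C\to\mathfrak X_k$ has degree zero.

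Evaluate $t'$ at a geometric point over $y$ and reduce modulo $\m$. This gives a non-zero Galois-invariant element of $\mathcal N\otimes\overline{k(C)}$. So its $p^a$-th power is a rational section of $\mathcal N^{p^a}$ for some $a$. This section has no poles, since $t'$ is integral at the specialisations of $y$. As the degree is zero, it has no zeros either. This proves the claim.

Thus $W$ is also closed, so $W=|Y|$. Now Lemma~\ref{l:rep} applies to $M^+$.
\end{proof}

\section{The correspondence in solvable settings}

For a linear algebraic group $G$, the functor $\V$ is defined by the Tannakian formalism. It therefore commutes with extension of the structure group.

\begin{Lemma}\label{l:chev}
There are two representations $W_1,W_2$ of $G$ such that a $G$-torsor on $X_v$ is pro-finite-\'etale if and only if the two associated vector bundles are.
\end{Lemma}
\begin{proof}
Let $W_1$ be faithful. By Chevalley's theorem, $G$ is the stabiliser of a line $W_2$ in a representation $W$ of $\GL(W_1)$. Suppose both associated bundles are trivial on $\wt X$. Then the torsor is the pullback of $\GL(W_1)\to\GL(W_1)/G$ along a map
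\[
\wt X\to\GL(W_1)/G\subseteq\mathbb P(W)
\]
under which $\O(-1)$ becomes trivial. Since $\O(\wt X)=K$, this map is constant. The converse is clear.
\end{proof}

As $G(\wt X)=G(K)$, pro-finite-\'etale $G$-torsors are equivalent to continuous homomorphisms $\pi\to G(K)$; compare \cite[\S5]{HWZ}.

\begin{proof}[Proof of Theorem~\ref{t:solv}]
Call a Higgs bundle or a v-bundle \emph{triangular} if, on some finite \'etale cover, it is an iterated extension of pro-finite-\'etale objects of rank one. Triangular objects are pro-finite-\'etale, and scaling the Higgs field preserves triangularity.

In rank one, $\mathcal L_1$ is pro-finite-\'etale, because $\mathcal L_1^{p^n}=\exp(p^n\tau(c))$ is so for large $n$. By (S1), a Higgs bundle is therefore triangular if and only if its image under $\V$ is.

By hypothesis, every continuous $\rho\colon\pi\to G(K)$ has virtually solvable image. By the Lie--Kolchin theorem, all vector bundles associated to $\rho$ are triangular. Hence:
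\begin{itemize}
\item[$(*)$] all Higgs bundles associated to an object of $\R_G(\X,\Exp)$ are triangular.
\end{itemize}
By Lemma~\ref{l:chev}, every object of $\R_G(\X,\Exp)$ is pro-finite-\'etale.

Conversely, let $(\mathcal E,\theta)$ be a pro-finite-\'etale $G$-Higgs bundle, and let $(E_i,\theta_i)$ be associated to $W_i$. Each $E_i$ has a lattice which is free on $\wt X$, since $\pi$ is compact. By \eqref{eq:small} and Lemmas~\ref{l:rep} and~\ref{l:chev}, we have $(\mathcal E,\lambda\theta)\in\R_G(\X,\Exp)$ for small $\lambda\neq0$. By $(*)$, the $(E_i,\lambda\theta_i)$ are triangular. Hence so are the $(E_i,\theta_i)$ and the $\V(E_i,\theta_i)$. Lemma~\ref{l:chev} shows that $\V(\mathcal E,\theta)$ is pro-finite-\'etale.
\end{proof}

\section{Nodal spectral curves}

From now on, $X$ is a curve of genus $g\ge2$ with Jacobian $J$.

\subsection{Points of the theta divisor}
Fix an odd theta characteristic $\kappa$. So $\kappa^2\cong\Omega$ and $\kappa$ is effective. Let $U\subseteq\Sym^{g-1}X$ be the set of divisors $A$ such that $h^0(A)=1$ and the 1-form vanishing on $A$, unique up to scalars, has simple zeros. We write its divisor as $A+A'$.

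The set $U$ is Zariski-open. It is non-empty, because $A\mapsto A+A'\in|\Omega|$ has finite fibres and a general canonical divisor is reduced. In particular $U(K)$ is dense in $(\Sym^{g-1}X)(K)$ for the $p$-adic topology. For $A\in U(K)$ put
\[
M_A:=\kappa(-A),\qquad\text{so that }M_A^{-1}\cong\kappa(-A').
\]
These line bundles are dense in the theta divisor $\Theta:=\kappa-\Sym^{g-1}X\subseteq J$, which contains $0$.

Let $J_0\subseteq J$ be the open subgroup of line bundles which extend to $\mathfrak X$ with degree zero on each component. It is the generic fibre of a smooth formal group whose special fibre is the semi-abelian variety $\Pic^0(\mathfrak X_k)$ \cite{BL}.

\begin{Definition}
We call $A\in U(K)$ \emph{good} if $M_A\in J_0(K)$ and its reduction has infinite order (when $k\neq\Fbar$), or has order not a power of $p$ (when $k=\Fbar$). In this case $\mathbf M_A$ denotes the lattice $\mathbf M$ of Lemma~\ref{l:nonrep} for $M=M_A$.
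\end{Definition}

\begin{Lemma}\label{l:good}
The good divisors form a non-empty open subset of $U(K)$.
\end{Lemma}
\begin{proof}
The fibres of the reduction map are open. So it suffices to find one point of $\Theta\cap J_0$ with suitable reduction.

Intersect $\Theta$ with the generic fibre of a formal affine neighbourhood of $0$. This gives a closed subspace of positive dimension. The induced map on reductions is finite \cite[6.3.5, Theorem 1]{BGR}. Hence the reduction of $\Theta\cap J_0$ contains the $k$-points of an irreducible curve $C$.

The set $C-C$ generates a semi-abelian subvariety of positive dimension. It has non-zero points of order prime to $p$. If $k\ne\Fbar$ it has points of infinite order: this is clear for tori, and is \cite[Theorem 10.1]{FJ} for abelian varieties. So some point of $C$ is as required.
\end{proof}

\begin{Lemma}\label{l:test}
Let $A$ be good, and let $Y\to X$ be a connected finite \'etale Galois cover of $p$-power degree. Let $V$ be a v-bundle on $Y$ congruent to $\mathbf M_A$.
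\begin{enumerate}
\item If $k\ne\Fbar$, then $V$ is not pro-finite-\'etale.
\item If $k=\Fbar$, then $V$ is a representation of $\pi_1(Y)$ whose image is not pro-$p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (1), $M_A$ is not topologically torsion, so Lemma~\ref{l:nonrep} applies.

In (2), $M_A$ is the product of a topologically $p$-torsion line bundle and a non-trivial line bundle of finite order prime to $p$. By Lemma~\ref{l:rep} applied to a $p$-power, the first factor is a character with values in $1+\m$. So $M_A$ is a character $\chi$ whose reduction is non-trivial of order prime to $p$. This reduction stays non-trivial on $\pi_1(Y)$.

The lattice $M_A^+$ is the lattice of $\chi$ up to a scalar. Indeed, the proof of Lemma~\ref{l:nonrep} shows that a suitably scaled non-zero section of $M_A$ over $\wt X$ generates $M_A^+$. Now apply Lemma~\ref{l:rep} to $\chi\oplus\chi^{-1}$.
\end{proof}

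\subsection{Changing the gluing}
Let $A\in U(K)$ and let $\omega$ be a 1-form with divisor $A+A'$. Let $Z=Z_\omega\subseteq T^*X$ be the union of the graphs $X_\pm$ of $\pm\omega$. It is finite over $X$ with algebra
\[
B=\{(f_+,f_-)\in\O\times\O: f_+=f_-\text{ on }A+A'\}=\O\oplus\tau(T),\qquad \tau(v)=(\omega(v),-\omega(v)).
\]
An invertible $B$-module $F$ and a scalar $\lambda\in K^\times$ define a rank two Higgs bundle $(F,\lambda\tau)$ whose algebra in (S3) is $B$.

For $t\in K^\times$ put
\[
N_t:=\{(f_+,f_-): f_-=f_+\text{ on }A,\ f_-=tf_+\text{ on }A'\}.
\]
Then $t\mapsto N_t$ is a homomorphism $\G_m\to\Pic(Z)$. For $t\ne1$, the map $(f_+,f_-)\mapsto(f_--f_+,f_--tf_+)$ identifies $N_t$ with $\O(-A)\oplus\O(-A')$. So as $\O_X$-modules,
\begin{equation}\label{eq:split}
\kappa\otimes N_t\cong M_A\oplus M_A^{-1}\quad(t\neq1),\qquad \kappa\otimes N_1=\kappa\oplus\kappa T.
\end{equation}

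\begin{Proposition}\label{p:P}
Let $A$ be good and let $\Sigma\subseteq K^\times\setminus\{1\}$ be finite. There is an invertible $B$-module $P$ such that, as vector bundles on $X$:
\begin{enumerate}
\item $P$ is congruent to $(\O^+)^2$;
\item $P\otimes_BN_t$ is congruent to $\mathbf M_A$ for all $t\in\Sigma$.
\end{enumerate}
All these bundles have trivial determinant.
\end{Proposition}
\begin{proof}
Choose $A_0\in U(K)$ with $M_{A_0}$ so close to $0$ that it is the exponential of a class in $H^1(X,p^2\O^+)$. Then $E_0:=\kappa(-A_0)\oplus\kappa(-A_0')$ has a lattice $E_0^+$ which is free modulo $p$. Since $A_0$ and $A_0'$ are disjoint, there is an exact sequence
\[
0\to\kappa T\to E_0\to\kappa\to0 .
\]

Cover $X$ by two affinoids $U_1,U_2$. For $v\in T(U_1\cap U_2)$, the action of $\tau(v)$ on $\kappa\otimes B=\kappa\oplus\kappa T$ is $e+f$. Here $e\colon\kappa\to\kappa T$ is multiplication by $v$, and $f$ maps $\kappa T$ to $\kappa$. Choose $v$ so that regluing $\kappa\oplus\kappa T$ by $1+e$ gives $E_0$.

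For small $\varepsilon\in K^\times$, let $P$ be obtained by regluing $\kappa\otimes B$ by $\exp(\varepsilon\tau(v))$. Conjugation by the automorphism which multiplies $\kappa T$ by $\varepsilon^{-1}$ turns this gluing map into
\[
\exp(e+\varepsilon^2f).
\]
This tends to $1+e$ as $\varepsilon\to0$. So $P$ is obtained by regluing $E_0$ by an automorphism close to $1$. For small $\varepsilon$, that automorphism preserves $E_0^+$ and is trivial modulo $p$. This proves (1).

The module $P\otimes_BN_t$ is obtained by regluing $\kappa\otimes N_t$ by $\exp(\varepsilon\tau(v))$, which tends to $1$. So (2) follows from \eqref{eq:split}. The determinants are trivial by \eqref{eq:split}, as $\tau(v)$ has trace zero.
\end{proof}

\section{The classification on curves}

The idea of compensating a small Higgs field by a large change of lift is taken from \cite{XZ}, where it is used for nilpotent fields.

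\begin{proof}[Proof of Theorem~\ref{t:class}]
Theorem~\ref{t:solv} gives (1)$\Rightarrow$(2), and (2) implies (3), (4) and (5). It remains to show that (3), (4) and (5) all fail if $g\ge2$ and $G^\circ$ is not solvable.

Suppose first that $G=\SL_2$. Fix a lift $\X$ with class $c$, and a good $A$. Let $\Exp\ne\Exp'$ be exponentials. Choose $u\in K$ with $\zeta:=\Exp'(u)/\Exp(u)\neq1$, and put $t:=\Exp(u)\ne1$. Take $P$ as in Proposition~\ref{p:P} for $\Sigma=\{\zeta,t^{-1}\}$, and put $F:=P\otimes_BN_{1/t}$.

The involution of $Z$ sends $N_s$ to $N_{1/s}$. So the derivative of $s\mapsto N_s$ is an anti-invariant element of $H^1(X,B)$. It is therefore $\tau(\nu)$ for some $\nu\in H^1_\an(X,T)$. By functoriality of $\Exp_H$,
\[
\Exp_H(u\tau(\nu))=N_t,\qquad \Exp'_H(u\tau(\nu))=N_{\zeta t}.
\]
Let $\lambda\ne0$ be small. By (S2), there is a lift $\X'$ with class $c'=c+\lambda^{-1}u\nu$. Then choose $\mu\neq0$ small, depending on $\X'$. By (S4) and \eqref{eq:small},
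\begin{align*}
\V_{\X',\Exp}(F,\lambda\tau)&\cong P[\lambda c], &
\V_{\X',\Exp'}(F,\lambda\tau)&\cong(P\otimes_BN_\zeta)[\lambda c],\\
\V_{\X,\Exp}(F,\lambda\tau)&\cong F[\lambda c], &
\V_{\X',\Exp}(F,\mu\tau)&\cong F[\mu c'].
\end{align*}
The first bundle is congruent to $(\O^+)^2$, so it is a representation by Lemma~\ref{l:rep}. The other three are congruent to $\mathbf M_A$, so they are not, by Lemma~\ref{l:test}. Hence (4), (3) and (5) fail.

A general $G$ with $G^\circ$ not solvable receives a homomorphism from $\SL_2$ with finite kernel. It suffices to show that an $\SL_2$-bundle $V$ is pro-finite-\'etale if the induced $G$-torsor is.

A faithful representation of $G$ restricted to $\SL_2$ has a summand $\Sym^m$ with $m\ge1$, and $\End(\Sym^m)$ has the summand $\Sym^2$. So $\underline{\End}(V)=\O\oplus\Sym^2V$ is trivial on $\wt X$. Its multiplication is then constant, so it is isomorphic to $M_2(\O)$ as an algebra. Hence $V\cong L\oplus L$ on $\wt X$ with $L^2$ trivial. As $H^1(\wt X,\mu_2)=0$, the line bundle $L$ is trivial.
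\end{proof}

\begin{Remark}\label{r:moduli}
In \cite{HX}, the moduli space of v-bundles is a twist of the moduli space of Higgs bundles by the $p$-power torsion of the Picard group of the spectral curve. The proof shows that the locus of representations is not stable under this torsion, already in rank two. So, unlike in rank one \cite{Heu24}, it is not the twist of a subspace of the Higgs moduli space. This also applies to curves over $\C_p$, since their moduli spaces have points over all larger fields.
\end{Remark}

\section{Periods of the spectral curve}

We now fix the lift $\X$, and hence $c$, and show that $N_\zeta$ still arises from a change of exponential.

\subsection{The effect of the exponential}
Let $\Pi$ be the dual of $H^1_\et(Z,\Z_p)$. Number the zeros of $\omega$ as $x_1,\dots,x_{2g-2}$, with the first $g-1$ forming $A$. The Mayer--Vietoris sequence reads
\begin{equation}\label{eq:MV}
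0\to H_1(X_+,\Z_p)\oplus H_1(X_-,\Z_p)\to\Pi\xrightarrow{(n_i)}\Big\{n\in\Z_p^{2g-2}:\sum n_i=0\Big\}\to0 .
\end{equation}
Put $m:=\sum_{i\ge g}n_i\colon\Pi\to\Z_p$. This map is surjective. We orient the nodes so that, for $\zeta\in\mu_{p^\infty}$, the line bundle $N_\zeta$ belongs to the character $\zeta^{m}$ of $\Pi$.

By Mayer--Vietoris and the primitive comparison theorem for $X$ \cite{Sch}, we have $H^1_v(Z,\O)=\Hom(\Pi,K)$. Let $r$ denote pullback to $Z$ followed by extension of scalars along $B\to\O_Z$. We define the \emph{period map}
\[
\per_\omega:=r(\tau(c))\colon\Pi\to K.
\]

The following lemma is a case of the description of the exponential in \cite[\S1.4]{HX}. We include a proof.

\begin{Lemma}\label{l:ratio}
Let $\psi:=\Exp'/\Exp\colon K\to\mu_{p^\infty}$. Then $\Exp'_H(\lambda\tau(c))\otimes\Exp_H(\lambda\tau(c))^{-1}$ is the torsion line bundle on $Z$ belonging to the character $\psi\circ\lambda\per_\omega$ of $\Pi$.
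\end{Lemma}
\begin{proof}
Let $H_1\to\G_a$ be the pullback of the logarithm of $\wh H$ along $\lambda\mapsto\lambda\tau(c)$. Let $H_2\to\G_a$ be the pullback of the logarithm of $\Hom(\Pi,\wh\G_m)$ along $\lambda\mapsto\lambda\per_\omega$.

Let $(h,\lambda)$ be a point of $H_1$ with values in a smooth affinoid $S$. \'Etale locally on $S$, choose a point $(\chi,\lambda)$ of $H_2$. For large $j$,
\[
h^{p^j}=\exp(p^j\lambda\tau(c))\qquad\text{and}\qquad\chi^{p^j}=\exp(p^j\lambda\per_\omega).
\]
So $r(h)$ and the v-line bundle of $\chi$ differ by a $p^j$-torsion class. By Kummer theory, this class comes locally on $S$ from $H^1(Z,\mu_{p^j})$. After correcting $\chi$ by it, $r(h)$ is the v-line bundle of $\chi$ in every fibre.

This determines $\chi$, because $H^1(Z,\mu_{p^\infty})\to H^1_v(Z,\O^\times)$ is injective. We obtain a homomorphism $H_1\to H_2$ over $\G_a$. By functoriality of the exponential, $r(\Exp_H(\lambda\tau(c)))$ belongs to the character $\Exp\circ\lambda\per_\omega$. The same holds for $\Exp'$.

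The ratio in the statement lies in $H[p^\infty]$, which equals $\Pic(Z)[p^\infty]=H^1(Z,\mu_{p^\infty})$ by (S4). As $r$ is injective on this group, the lemma follows.
\end{proof}

\subsection{Independence of periods}
\begin{Proposition}\label{p:indep}
There are a good $A$ and a form $\omega$ with divisor $A+A'$ such that $\ker(\per_\omega)\subseteq\ker(m)$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{l:good}, there is a closed polydisc $S\subseteq H^0(X,\Omega)$ of dimension $g$ over which the zeros of $\omega$ are given by disjoint morphisms $x_i\colon S\to X$, with $x_1+\dots+x_{g-1}$ good at every $K$-point.

Apply Mayer--Vietoris to the family of curves $Z_\omega$ over $S$. It shows that the groups $\Pi$ form a $\Z_p$-local system, that \eqref{eq:MV} has constant outer terms, and that $\per\colon\Pi\to\O$ is a morphism of sheaves on $S_v$.

\emph{Step 1: Gauss points.} Let $S'\subseteq S$ be a closed polydisc of dimension $g$. Let $L$ be the completed residue field at its Gauss point, with absolute Galois group $\Gamma$. Let $\gamma$ be an element of the geometric stalk of $\Pi$ there with $\per(\gamma)=0$. We show that $m(\gamma)=0$.

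Put $n_i=n_i(\gamma)$ and
\[
\ell:=\sum_in_i\,x_{i*}\colon\Gamma\to H_1(X,\Z_p).
\]
When the node $x_i$ moves along a loop, a path from $X_+$ to $X_-$ through it acquires this loop on $X_+$ and its inverse on $X_-$. So $\sigma\gamma-\gamma=\pm(\ell(\sigma),-\ell(\sigma))$ for $\sigma\in\Gamma$.

For $\eta\in H^0(X,\Omega)$, let
\[
s_\eta:=\eta(c)\in H^1_v(X,\O)=\Hom(H_1(X,\Z_p),K).
\]
This is linear in $\eta$ and has Hodge--Tate image $\eta$. The restriction of $\per_\omega$ to $H_1(X_\pm,\Z_p)$ is $\pm s_\omega$.

Write the universal form as $\sum z_j\eta_j$ for a basis $(\eta_j)$. By equivariance, $\per(\sigma\gamma)=0$. Hence $\sum_jz_j\,s_{\eta_j}(\ell(\sigma))=0$. The $z_j\in L$ are linearly independent over $K$, so $s_\eta\circ\ell=0$ for all $\eta$.

Thus the class $\sum n_i\,x_i^*s_\eta\in H^1_v(S',\O)=\Omega^1(S')$ vanishes at the Gauss point. The usual computation with the toric cover \cite[Lemma 5.5]{Sch} identifies restriction to that point with the injection $\Omega^1(S')\to\Omega^1(S')\otimes L$. Therefore
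\begin{equation}\label{eq:rel}
\sum_in_i\,x_i^*\eta=0\quad\text{on }S'\text{ for all }\eta\in H^0(X,\Omega).
\end{equation}

Suppose that $X$ is not hyperelliptic. Evaluating \eqref{eq:rel} at a $K$-point $\omega$ on a tangent vector $\eta'$ gives $\sum n_i\operatorname{Res}_{x_i}(\eta\eta'/\omega)=0$. By Max Noether's theorem, the forms $\eta\eta'/\omega$ span $H^0(X,\Omega(A+A'))$. Their residue vectors therefore span the vectors of sum zero. So all $n_i$ are equal. As their sum is zero, they vanish.

Suppose that $X$ is hyperelliptic, with involution $\iota$. Since $h^0(A)=1$, we can number the zeros so that $x_{i+g-1}=\iota x_i$. We have $\iota^*\eta=-\eta$, and $x_1,\dots,x_{g-1}$ vary independently. So \eqref{eq:rel} gives $n_i=n_{i+g-1}$, and $m(\gamma)=\frac12\sum n_i=0$.

\emph{Step 2: classical points.} For $j\ge1$, let $C_j$ be the set of Berkovich points of $S$ whose geometric stalk contains some $\gamma$ with $\per(\gamma)=0$ and $m(\gamma)\notin p^j\Z_p$. The total space of $\Pi$ is pro-finite-\'etale over $S$, so its Berkovich space is compact. The set $C_j$ is the image of a closed subset of it, and so is closed.

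The $K$-points of a polydisc are dense in its Berkovich space. By Step 1, $C_j\cap S(K)$ is therefore closed and nowhere dense in the complete metric space $S(K)$. By Baire's theorem, some $\omega\in S(K)$ lies in no $C_j$.
\end{proof}

\begin{Proposition}\label{p:zeta}
Let $A$ and $\omega$ be as in Proposition~\ref{p:indep}, let $\Exp\ne\Exp'$, and let $1\ne\zeta\in\mu_p$. Then there is $\lambda\in K^\times$ with
\[
\Exp'_H(\lambda\tau(c))=\Exp_H(\lambda\tau(c))\otimes N_\zeta .
\]
\end{Proposition}
\begin{proof}
Let $\Lambda:=\per_\omega(\Pi)\subseteq K$, a compact group. The character $\zeta^m$ factors through $\Lambda$. Consider the homomorphism
\[
K\to\Hom_{\mathrm{cts}}(\Lambda,\mu_{p^\infty}),\qquad\lambda\mapsto\big(a\mapsto\psi(\lambda a)\big).
\]
An element $a\in\Lambda$ killed by its whole image satisfies $\psi(Ka)=1$. As $\psi\neq1$, this forces $a=0$. By Pontryagin duality the homomorphism is surjective. So $\psi\circ\lambda\per_\omega=\zeta^m$ for some $\lambda$, which is non-zero as $\zeta^m\ne1$. Now apply Lemma~\ref{l:ratio}.
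\end{proof}

\section{The essential image determines the exponential}

The scalar $\lambda$ of Proposition~\ref{p:zeta} is not small, so \eqref{eq:small} does not apply. As in Faltings' construction \cite{Fal}, we recover smallness on a cover.

\begin{Lemma}\label{l:cover}
Let $T^+\subseteq T$ be an analytic lattice and $b\in H^1_v(X,T)$. There are a connected finite \'etale Galois cover $Y\to X$ of $p$-power degree and a class $y\in H^1_v(Y,T^+)$ such that $b|_Y-y\in H^1_\an(Y,T)$.
\end{Lemma}
\begin{proof}
Embed $X$ in $J$, and let $X_n\to X$ be the pullback of $[p^n]$. These covers are connected, and they have a perfectoid tilde-limit $X_\infty$ \cite[Theorem 1 and \S5]{BGH}. Put $Q:=T/T^+$, formed in the analytic or the v-topology as indicated.

As $X_\infty$ is perfectoid, $H^1_v(X_\infty,T)=H^1_\an(X_\infty,T)$. Functions of finite level are locally dense on $X_\infty$, so
\[
H^1_\an(X_\infty,Q)=\varinjlim H^1_\an(X_n,Q).
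\]
Moreover $H^2_\an(X_n,T^+)=0$, since $|X_n|$ is a spectral space of dimension one. Hence for some $n$ there is $\delta\in H^1_\an(X_n,T)$ such that $b-\delta$ vanishes in $H^1_v(X_\infty,Q)$.

On $X_v$, the sheaf $Q$ is pulled back from the \'etale site. So $H^1_v(X_\infty,Q)=\varinjlim H^1_v(X_n,Q)$. After increasing $n$, the class $b-\delta$ therefore comes from $H^1_v(X_n,T^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $A$, $\omega$, $\zeta$ and $\lambda$ as in Proposition~\ref{p:zeta}. Choose $P$ as in Proposition~\ref{p:P} for $\Sigma=\{\zeta\}$. Let $T^+$ be small for the lattices of $P$ and $P\otimes_BN_\zeta$ given there. Lemma~\ref{l:cover} for $b=\lambda c$ gives a cover $f\colon Y\to X$ and a class $y$.

On $Y$, the invertible $B$-modules $\mathcal L:=\Exp_H(\lambda\tau(c))|_Y$ and $\exp(\tau(y))$ both have image $\lambda\tau$ under $\mathrm{HTlog}$. By (S4),
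\[
F:=P|_Y\otimes_B\exp(\tau(y))\otimes_B\mathcal L^{-1}
\]
is an analytic invertible $B$-module on $Y$. By (S4), naturality in $Y\to X$ and Proposition~\ref{p:zeta},
\[
\V_{\Exp}(F,\lambda\tau)\cong P[y],\qquad \V_{\Exp'}(F,\lambda\tau)\cong(P\otimes_BN_\zeta)[y].
\]
The first bundle is congruent to $(\O^+)^2$. By Lemma~\ref{l:rep}, it is a representation of $\pi_1(Y)$ which is trivial modulo $\m$, and so has pro-$p$ image. The second is congruent to $\mathbf M_A$, so Lemma~\ref{l:test} applies to it.

Put $(E,\theta):=f_*(F,\lambda\tau)$. By (S1), its two v-bundles are the pushforwards of the two above. For any v-bundle $V$ on $Y$, the bundle $f^*f_*V$ is the sum of the Galois conjugates of $V$. So $f_*V$ is a representation if and only if $V$ is. In that case, as $f$ is Galois of $p$-power degree, one has pro-$p$ image if and only if the other does. This proves the theorem.
\end{proof}

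\begin{thebibliography}{99}
\bibitem{BGH} C. Blakestad, D. Gvirtz, B. Heuer, D. Shchedrina, K. Shimizu, P. Wear, Z. Yao, \emph{Perfectoid covers of abelian varieties}, arXiv:1804.04455.
\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem{BL} S. Bosch, W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties II}, Invent. Math. 78 (1984).
\bibitem{DW} C. Deninger, A. Werner, \emph{Vector bundles on $p$-adic curves and parallel transport}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).
\bibitem{Fal} G. Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005).
\bibitem{FJ} G. Frey, M. Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. 28 (1974).
\bibitem{Heu22} B. Heuer, \emph{Line bundles on rigid spaces in the v-topology}, arXiv:2012.07918.
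\bibitem{Heu24} B. Heuer, \emph{A geometric $p$-adic Simpson correspondence in rank one}, arXiv:2207.13657.
\bibitem{Heu25} B. Heuer, \emph{A $p$-adic Simpson correspondence for smooth proper rigid varieties}, arXiv:2307.01303.
\bibitem{HMW} B. Heuer, L. Mann, A. Werner, \emph{The $p$-adic Corlette--Simpson correspondence for abeloids}, arXiv:2107.09403.
\bibitem{HWZ} B. Heuer, A. Werner, M. Zhang, \emph{$p$-adic Simpson correspondences for principal bundles in abelian settings}, arXiv:2308.13456.
\bibitem{HX} B. Heuer, D. Xu, \emph{$p$-adic non-abelian Hodge theory for curves via moduli stacks}, arXiv:2402.01365.
\bibitem{PY1} X. Pan, J. Yu, \emph{Lift-independence problem in the $p$-adic Simpson correspondence for curves}, arXiv:2605.29947.
\bibitem{PY2} X. Pan, J. Yu, \emph{Lift-independency of $p$-adic Simpson correspondence}, arXiv:2612.30172.
\bibitem{Sch} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
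\bibitem{Ner} T. Solovera e Nery, \emph{On the unipotent $p$-adic Simpson correspondence}, arXiv:2403.04565.
\bibitem{Wur} M. W\"urthen, \emph{Vector bundles with numerically flat reduction on rigid analytic varieties and $p$-adic local systems}, arXiv:1910.03727.
\bibitem{Xu} D. Xu, \emph{Parallel transport for Higgs bundles over $p$-adic curves}, arXiv:2201.06697.
\bibitem{XZ} D. Xu, X. Zhu, \emph{$p$-adic representations for rank-two nilpotent Higgs bundles}, arXiv:2611.39643.
\end{thebibliography}

\end{document}
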